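\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\ce}{\mathcal E}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fz}{\mathfrak z}
\newcommand{\m}{\mathfrak m}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\bV}{\mathbf V}
\newcommand{\bK}{\mathbf K}
\newcommand{\bL}{\mathbf L}
\newcommand{\bB}{\mathbf B}
\newcommand{\bJ}{\mathbf J}
\newcommand{\cU}{\mathcal U}
\newcommand{\hH}{\widehat H}
\newcommand{\bt}{\boxtimes}
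\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}
\title[Invariant Operators on CR Densities]{Invariant Multilinear Operators
on CR Densities of Arbitrary Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the dimension of the space of invariant multilinear
differential operators between density bundles on the CR sphere of
dimension at least five. The formula holds for any number of arguments
and for all weights, including the exceptional weights of the invariant
theory of Eastwood and Graham. It expresses the answer through
multiplicities of finite dimensional representations. The excess over the
generic dimension consists of terms of Jacobian type, terms attached to
pairs of weights which carry a power of the sub-Laplacian, and one
correction term.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{CR density} of weight $\lambda=(w,w')$ on the sphere $S^{2n+1}$ is
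a function on the null cone of $\C^{n+1,1}$ which is homogeneous of degree
$w$ in the holomorphic variables and of degree $w'$ in their conjugates. We
write $\ce(\lambda)$ for these densities. All our questions are local, so
$w$ and $w'$ may be any complex numbers, and \emph{invariant} means
invariant under $\mathfrak{su}(n+1,1)$. We are concerned with the invariant
$d$-linear differential operators
\begin{equation}\label{ops}
\ce(\lambda_1)\times\dots\times\ce(\lambda_d)\longrightarrow\ce(\nu).
\end{equation}
By polarisation these include all polynomial differential invariants of a
single density.

Three families of weights are exceptional. Let $\N=\{1,2,\dots\}$,
$\N_0=\N\cup\{0\}$ and $k=n+1+w+w'$. We say that $\lambda$ is of
\emph{type 1} if $w\in\N_0$, of \emph{type 2} if $w'\in\N_0$, and
\emph{harmonic} if $k\in\N$. In the first two cases $\ce(\lambda)$ carries an
overdetermined invariant operator. In the third there is an invariant
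operator
\[
P:\ce(\lambda)\to\ce(\lambda^*),\qquad \lambda^*=(w-k,w'-k),
\]
whose leading part is the $k$th power of the sub-Laplacian, see \cite{GG}. A
weight of both types is \emph{dominant}. Such a weight is also harmonic, so
ordinary functions belong to all three families.

The invariants of densities were studied by Eastwood and Graham
\cite{EG1,EG2} as a model for Fefferman's programme \cite{F}. Away from the
exceptional weights they described the invariants by means of harmonic
extension off the null cone and Weyl's invariant theory. Bailey, Eastwood
and Graham \cite{BEG} treated certain modules of harmonic jets at integral
weights, and Gover \cite{Go} treated a corresponding problem on projective
space. Kroeske \cite{Kr} studied bilinear operators on general parabolic
geometries, outside sets of excluded weights. On the conformal sphere the
generic bilinear operators are due to Ovsienko and Redou \cite{OR}, and
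Clerc \cite{Cl} analysed the parameters at which the multiplicity jumps. We
know of no earlier determination of the number of operators \eqref{ops} at
all exceptional weights, even for $d=2$.

We assume throughout that $n\ge2$. Our results are the following.

\smallskip\noindent
$\bullet$ We give a closed formula for the number of independent operators
\eqref{ops}, for every $d$ and all weights -- see Theorem \ref{main}. The
formula also allows coefficients in a finite dimensional representation.

\smallskip\noindent
$\bullet$ We obtain an exact criterion for all the operators at given
weights to be values of families which are regular in the weights. For a
single density whose weight is of neither type, this holds in every degree
$d\ge3$, even when harmonic extension is obstructed -- see Corollary
\ref{extend}.

\smallskip
The operators \eqref{ops} correspond to singular vectors in a tensor product
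of generalized Verma modules. These form one of the homology groups of a
complex whose Euler characteristic is the generic answer, so the task is to
find the other groups. This point of view is familiar in dimension one, see
\cite{FF,CV}. We deform the weights over a local ring, as Jantzen did for
single modules \cite{J}, and filter each factor by submodules. The main step
is to show that, once two integrable quotients have been removed, every part
of the product with three or more infinite dimensional factors is acyclic.
What remains is governed by Kostant's theorem and by linear operators.

Section \ref{prelim} fixes notation and states the theorem. Section
\ref{calc} constructs the filtration. The integrable quotients are treated
in Section \ref{inv} and the remaining contribution in Section \ref{pairs},
which completes the proof. Consequences and examples appear in Section
\ref{further}. Two Appendices contain the facts about harmonic extension and
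injective modules which are used on the way.

\section{Preliminaries}\label{prelim}

\noindent{\bf Lie algebras.}
Let $\g=\mathfrak{sl}(n+2,\C)$, with matrix units $E_{ab}$,
$0\le a,b\le n+1$. With $j$ running from $1$ to $n$, put
\[
\fu_1=\langle E_{0j}\rangle,\qquad \fu_2=\langle E_{j,n+1}\rangle,\qquad
\fc=\langle E_{0,n+1}\rangle .
\]
The parabolic subalgebra with blocks $(1,n,1)$ is $\p=\fl\oplus\p_+$, where
$\p_+=\fu_1\oplus\fu_2\oplus\fc$ has dimension $N=2n+1$. We write
$\fl=\fl'\oplus\fz$ with $\fl'=\mathfrak{sl}(n)$ and $\fz$ the centre, and
$\g_-$ for the opposite of $\p_+$. The parabolics with blocks $(n+1,1)$ and
$(1,n+1)$ are $\p_1=\fl_1\oplus\q_1$ and $\p_2=\fl_2\oplus\q_2$. Thus
\[
\q_1=\fu_2\oplus\fc,\qquad \q_2=\fu_1\oplus\fc,\qquad
\fu_a\subset\fl_a':=[\fl_a,\fl_a]\cong\mathfrak{sl}(n+1).
\]
Every statement below has a mirror image with the indices $1$ and $2$
exchanged, and we use this without comment. Enveloping algebras are denoted
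by $\cU$.

\smallskip\noindent{\bf Weights and modules.}
We identify $\lambda=(w,w')$ with the weight $(w,0,\dots,0,-w')$ and put
$M(\lambda)=\cU(\g)\otimes_{\cU(\p)}\C_\lambda$. This module is dual to the
jets of $\ce(\lambda)$ at a point. If $\lambda$ is of type $a$, then
$F^a_\lambda$ is the finite dimensional irreducible $\fl_a$-module of
highest weight $\lambda$; otherwise $F^a_\lambda=0$. If $\lambda$ is
dominant, then $V_\lambda$ is the finite dimensional irreducible $\g$-module
of highest weight $\lambda$; otherwise $V_\lambda=0$.

We call $\lambda$ a \emph{middle} weight if it is harmonic, $w,w'$ are
integers, and $\min(w,w')\le-n-1$. For dominant and middle weights let
$\widetilde V_\lambda$ be the finite dimensional irreducible module with the
infinitesimal character of $M(\lambda)$. For dominant $\lambda$ this is
$V_\lambda$. For a middle weight of type 1 its highest weight is
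$(w-1,-w'-n-1,0,\dots,0)$.

Kostant's theorem \cite{Ko} says that the $j$th cohomology of a nilradical,
with values in the irreducible module of dominant highest weight $\mu$, is
the sum of the Levi modules of highest weights $x(\mu+\rho)-\rho$. Here $x$
runs over the Weyl group elements of length $j$ for which this weight is Levi
dominant. Modulo $(1,\dots,1)$ we have
$\lambda+\rho=(w+n+1,n,\dots,1,-w')$. This gives two facts about a finite
dimensional $\g$-module $U$.
\begin{itemize}
\item[(K1)] $H^j(\p_+,U)$ and $H^j(\g_-,U)$ have no $\fl'$-invariants unless
$j\in\{0,n,n+1,N\}$.
\item[(K2)] For $j\le n$, the space $H_j(\q_a,F^a_\lambda\otimes U)^{\fl_a}$
vanishes unless $\lambda$ is dominant and $j=0$, or $\lambda$ is a middle
weight of type $a$ and $j=n$. In these cases its dimension is
$\dim(\widetilde V_\lambda\otimes U)^\g$.
\end{itemize}

\smallskip\noindent{\bf The main theorem.}
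It is convenient to describe the target of \eqref{ops} by the dual weight
\[
\lambda_0=(-n-1,-n-1)-\nu .
\]
For $d\ge1$ and a finite dimensional $\g$-module $U$ put
\[
I=I(\lambda_0,\dots,\lambda_d;U)
=\dim\Hom_\g\bigl(M(\nu),M(\lambda_1)\otimes\dots\otimes M(\lambda_d)\otimes
U\bigr).
\]
For $U=\C$ this is the number of independent operators \eqref{ops}, by the
duality with jets. Define
\begin{align*}
\gamma(\lambda_0,\dots,\lambda_d;U)&=\dim\bigl(\C_{\lambda_0+\dots+\lambda_d}
\otimes\Lambda^N\p_+\otimes S(\p_+^*)^{\otimes(d-1)}\otimes U\bigr)^{\fl},\\
\rho_a&=\dim\bigl(F^a_{\lambda_0}\otimes\dots\otimes F^a_{\lambda_d}\otimes
\Lambda^{n+1}\q_a\otimes S(\q_a^*)^{\otimes(d-1)}\otimes U\bigr)^{\fl_a}.
\end{align*}
Only finitely many degrees of the symmetric algebras contribute. For
$S\subset\{0,\dots,d\}$ let
$U_S=U\otimes\bigotimes_{h\notin S}V_{\lambda_h}$. If $\lambda_i$ and
$\lambda_j$ are both harmonic put
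\[
e_{ij}=\gamma(\lambda_i,\lambda_j^*;U_{ij})-\gamma(\lambda_i,\lambda_j;U_{ij}),
\]
and otherwise put $e_{ij}=0$. When all weights are dominant or middle, let
$\iota=\dim(\widetilde V_{\lambda_0}\otimes\dots\otimes
\widetilde V_{\lambda_d}\otimes U)^\g$.

\begin{theorem}\label{main}
Let $n\ge2$ and $d\ge1$. For all weights $\lambda_0,\dots,\lambda_d$ and all
finite dimensional $U$,
\[
I=\gamma+\binom{d-1}{n-1}(\rho_1+\rho_2)+\sum_{0\le i<j\le d}e_{ij}+\kappa,
\]
where
\[
\kappa=\begin{cases}
\Bigl[\binom dn^2-\binom{d-1}{n-1}^2-\binom d2\Bigr]\iota
 &\text{if all $d+1$ weights are dominant,}\\[4pt]
\binom dn\,\iota&\text{if one is middle and the others are dominant,}\\[2pt]
0&\text{otherwise.}
\end{cases}
\]
\end{theorem}

\smallskip\noindent{\bf Deformed modules.}
Let $R$ be the local ring of $\C[s,s']$ at the origin, with maximal ideal
$\m$, and put $t=s+s'$. Given $\lambda$, let
$\bM=\cU(\g)\otimes_{\cU(\p)}R$, where $\p$ acts on $R$ with weight
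$(w+s,w'+s')$. Let $\bV^1$ be the quotient of $\bM$ induced from the
$\p_1$-module $F^1_\lambda\otimes R/(s)$, of highest weight $(w,w'+s')$.
Define $\bV^2$ similarly over $R/(s')$, and put
\[
\bN^a=\ker(\bM\to\bV^a),\qquad \bK=\bN^1\cap\bN^2,\qquad
\bL=\bN^1+\bN^2,\qquad \bB^a=\bL/\bN^a .
\]
The usual presentation of $V_\lambda$ gives $\bM/\bL=V_\lambda$, with $\m$
acting by zero. Hence
\[
\bB^a=\ker(\bV^a\to V_\lambda),\qquad \bB^1\cong\bN^2/\bK,\qquad
\bB^2\cong\bN^1/\bK,\qquad \bL/\bK=\bB^1\oplus\bB^2 .
\]

When there are several weights, the $i$th one has its own variables
$s_i,s_i'$ and its own modules $\bM_i,\bK_i$ and so on. Then $(R,\m)$ denotes
the local ring in all the variables. The symbol $\bt$ means tensor product
over $\C$ followed by localisation at $\m$. It is exact in each factor. All
our modules are graded by the $\fz$-weights which their elements have when
the variables are set to zero. In a tensor product, a given grade arises
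from only finitely many grades of the factors.

\smallskip\noindent{\bf Injective modules.}
Let $\fa$ be a subalgebra of $\p_+$, acting locally nilpotently on $A$. We
call $A$ \emph{$\fa$-injective} if $H^j(\fa,A)=0$ for all $j>0$.
Equivalently, $A$ is a direct sum of copies of the module of polynomials on
$\exp\fa$. For $\dim\fa=1$ this says that a generator of $\fa$ acts
surjectively. We say \emph{injective} for $\p_+$-injective. We say
\emph{almost injective} if $H^j(\p_+,A)=0$ for all $j>1$, that is, if $A$
has an injective resolution of length one. Injectivity, and the existence of
such a resolution, are preserved by extensions, by tensor products with
arbitrary locally nilpotent modules, and by restriction to subalgebras.

\section{Filtration calculus}\label{calc}

The first lemma is proved in Appendix \ref{A} and the second in Appendix
\ref{B}. Let $\bJ$ and $\bJ'$ be the modules coinduced from the opposite
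parabolic with weights $\lambda+(s,s')$ and $\lambda^*+(s,s')$. They consist
of the $R$-valued polynomials on $\exp\p_+$, so they are injective.

\begin{lemma}\label{harm}
If $\lambda$ is not harmonic then $\bK\cong\bJ$. If $\lambda$ is harmonic
there is an exact sequence of $\g$-modules
\[
0\to\bK\to\bJ\xrightarrow{\,P\,}\bJ'/t\bJ'\to0 .
\]
In particular $\bK$ is always almost injective.
\end{lemma}

\begin{lemma}\label{inj}
{\rm(i)} Let $(\fa,\fb)$ be one of $(\fu_1,\fc)$, $(\fc,\fu_2)$,
$(\fu_1,\q_1)$, $(\q_2,\fu_2)$. If $A$ is $\fa$-injective and $A'$ is
$\fb$-injective, then $A\bt A'$ is $(\fa\oplus\fb)$-injective.

{\rm(ii)} For arbitrary weights, $\bK_1$ is $\fc$-injective,
$\bK_1\bt\bK_2$ is $\q_1$- and $\q_2$-injective, and
$\bK_1\bt\bK_2\bt\bK_3$ is injective.
\end{lemma}

The other pieces of $\bM$ have the following properties.

\begin{lemma}\label{pieces}
The module $\bN^1$ is $\fu_1$-injective. The module $\bB^1$ is
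$\fu_2$-injective and $\fc$-injective. A product $\bB^1_i\bt\bB^1_j$ is
$\q_1$-injective.
\end{lemma}

\begin{proof}
As an $\fl_1$-module, $\bM=S(\q_1^*)\otimes A$, where $A$ has the $R$-basis
$v_\alpha=E_{10}^{\alpha_1}\cdots E_{n0}^{\alpha_n}\otimes1$ and
\[
E_{0j}v_\alpha=\alpha_j\,(w+s-|\alpha|+1)\,v_{\alpha-e_j}.
\]
Also $\bN^1=S(\q_1^*)\otimes A'$. Here $A'=A$ if $w\notin\N_0$. Otherwise
$A'$ is spanned by the $sv_\alpha$ with $|\alpha|\le w$ and the $v_\alpha$
with $|\alpha|>w$. In both cases we can rescale the basis of $A'$ by units so
that $E_{0j}$ becomes the $j$th partial derivative on a polynomial ring.
This proves the first claim.

Since $\bN^2$ is $\fu_2$-injective and $\bK$ is almost injective,
$\bB^1=\bN^2/\bK$ is $\fu_2$-injective. The action of $\fl_1'$ on $\bB^1$
integrates to $\mathrm{SL}(n+1)$, and this group conjugates $\fc$ into
$\fu_2$. So $\bB^1$ is $\fc$-injective. The last claim follows from Lemma
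\ref{inj}(i).
\end{proof}

\noindent{\bf The filtration of a product.}
Put
\[
X=\bM_0\bt\dots\bt\bM_d\otimes U,\qquad
X^a=\bV^a_0\bt\dots\bt\bV^a_d\otimes U,\qquad X^{12}=U_\emptyset .
\]
Let $Y$ and $Z$ be the kernel and the image of $X\to X^1\oplus X^2$. Since
$\bN^1+\bN^2=\bL$, we have exact sequences
\begin{equation}\label{YZ}
0\to Y\to X\to Z\to0,\qquad 0\to Z\to X^1\oplus X^2\to X^{12}\to0 .
\end{equation}
Let $F^rX$ be the sum of the products in which $r$ of the factors $\bM_i$
are replaced by $\bL_i$. Define $F^rX^a$ in the same way using $\bB^a_i$,
and put $F^rY=Y\cap F^rX$. Write $\bL_S$ and $\bB^a_S$ for the products over
$i\in S$.

For $S\ne\emptyset$ the map $\bL_S\to\bB^1_S\oplus\bB^2_S$ is onto, because
the product of the $\bN^2_i$ maps onto $\bB^1_S\oplus0$. Call its kernel
$Y_S$. Then $F^rX\to F^rX^1\oplus F^rX^2$ is onto for $r\ge1$, and so
\begin{equation}\label{grY}
Y=F^1Y,\qquad F^rY/F^{r+1}Y=\bigoplus_{|S|=r}Y_S\otimes U_S\quad(r\ge1).
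\end{equation}

\begin{proposition}\label{three}
Every $Y_S$ is almost injective, and $Y_S$ is injective if $|S|\ge3$. Hence
$Y$ is almost injective and $F^3Y$ is injective.
\end{proposition}

\begin{proof}
The module $\bL_S$ has a filtration whose quotients are the products with
each factor equal to $\bK$, $\bB^1$ or $\bB^2$. All of these except
$\bB^1_S$ and $\bB^2_S$ occur in $Y_S$.

By Lemmas \ref{inj}(i) and \ref{pieces}, $\bB^2\bt A\bt\bB^1$ is injective
whenever $A$ is $\fc$-injective. Take for $A$ the polynomials on
$\exp\p_+$, and then their quotient by the constants. We find that
$\bB^2\bt\bB^1$ is almost injective. Every product occurring in $Y_S$
contains either $\bK$ or both $\bB^1$ and $\bB^2$. So $Y_S$ is almost
injective.

Now let $|S|\ge3$. Projecting all factors but the $i$th to $\bB^a$ sends
$Y_S$ into $\bN^a_i\bt\bB^a_{S\setminus i}$. Together these projections give
a map
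\[
Y_S\to\bigoplus_{a=1,2}\ \bigoplus_{i\in S}\bN^a_i\bt\bB^a_{S\setminus i}.
\]
The summand with $a=1$ accounts for the two products which have $\bK$ or
$\bB^2$ in place $i$ and $\bB^1$ elsewhere. As $|S|\ge3$, different summands
account for different products. So the map is onto, and its kernel is
filtered by the remaining products.

The target is injective, because $\bN^a_i$ is $\fu_a$-injective and
$\bB^a_{S\setminus i}$ is $\q_a$-injective. A remaining product contains
either both $\bB^1$ and $\bB^2$, or two factors $\bK$. In the first case any
third factor is $\fc$-injective, so the product is injective. In the second
case a third factor is $\bK$, $\bB^1$ or $\bB^2$, and the product is
injective by the two parts of Lemma \ref{inj}.
\end{proof}

\section{Invariant Theory}\label{inv}

\noindent{\bf Relative homology.}
We use a homology theory which treats the $d+1$ weights alike. For a module
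$A$ let
\[
C(A)=(\Lambda(\g/\fl')\otimes A)^{\fl'}
\]
be the complex computing $H_j(A):=H_j(\g,\fl';A)$. If $A$ is
$\fl_a'$-finite we also have the complex $C^{(a)}(A)$, which computes
$H^{(a)}_j(A):=H_j(\g,\fl_a';A)$. A hat, as in $\hH_j(A)$, denotes homology
after tensoring over $R$ with the Koszul complex of
$s_1,s_1',\dots,s_d,s_d'$. We need four standard observations; see \cite{BW}
for the general theory.

(H1) Put $\sigma=\sum s_i$ and $\sigma'=\sum s_i'$. On chains of grade $\mu$
the centre $\fz$ acts by the weight $\mu+(\sigma,\sigma')$, and it acts
trivially on homology. So only the grade $0$ contributes, and $\sigma$ and
$\sigma'$ annihilate $H_j(A)$.

(H2) If $A$ is injective then $H_j(A)=0$ for $j\le2n$. Indeed, filter $C(A)$
by the degree in $\g/(\fl'\oplus\p_+)$. The first page consists of
$\fl'$-invariants in the groups $H_b(\p_+,\cdot)\cong H^{N-b}(\p_+,\cdot)$
of injective modules, and these vanish for $b<N$. It follows that $H_j(A)=0$
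for $j<2n$ if $A$ is almost injective. In the same way $H^{(a)}_j(A)=0$ for
$j\le n$ if $A$ is $\q_a$-injective.

(H3) The pairs $(\fl_a',\fl')$ and $(\g,\fl'_a)$ have the homology of spheres
of dimensions $N$ and $N+2$. For $\fl'_a$-finite $A$ the Hochschild--Serre
spectral sequence therefore gives $H_j(A)\cong H^{(a)}_j(A)$ for $j\le2n$,
and an exact sequence
\[
H^{(a)}_{N+1}(A)\to H^{(a)}_0(A)\to H_N(A)\to H^{(a)}_N(A)\to0 .
\]
Consequently $\hH_j(A)\to\hH^{(a)}_j(A)$ is bijective for $j\le2n$ and onto
for $j=N$. Put
\[
\Omega=(X^{12})^\g .
\]
This is zero unless all weights are dominant. The homology
$H^{(a)}_j(X^{12})$ is $\Omega$ for $j=0,N+2$, and $H_j(X^{12})$ is $\Omega$
for $j=0,N,N+2,2N+2$. Both vanish in the other degrees.

(H4) Apply Shapiro's lemma to the induced factor $\bM_0$ of $X$. By (H1),
and since $\sigma,\sigma'$ is a regular sequence, $C(X)$ is quasi-isomorphic
over $R$ to a complex $D$ of finite free $R/(\sigma,\sigma')$-modules in
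degrees $0,\dots,N$, with
\[
D/\m D=\bigl(\Lambda\p_+\otimes\C_{\lambda_0}\otimes M(\lambda_1)\otimes\dots
\otimes M(\lambda_d)\otimes U\bigr)^{\fl}.
\]
The variables of our Koszul complex are a regular system of parameters of
$R/(\sigma,\sigma')$. So $\hH_j(X)=H_j(D/\m D)$. The top homology is the
space of singular vectors of weight $\nu$, and it has dimension $I$. In the
Euler characteristic, $\Lambda\p_+$ cancels one factor $S(\p_+^*)$ and leaves
$\Lambda^N\p_+$. Thus for $d\ge1$
\begin{equation}\label{euler}
I=\gamma+\sum_{j=0}^{2n}(-1)^j\dim\hH_j(X).
\end{equation}
Likewise $C^{(1)}(X^1)$ is quasi-isomorphic to a complex $D^1$ of finite free
modules over $R/(s_0,\dots,s_d,\sigma')$ in degrees $0,\dots,n+1$. Writing
$p_j=\dim H_j(D^1/\m D^1)$, we have for $d\ge1$
\begin{equation}\label{euler1}
\sum_{j=0}^{n+1}(-1)^{n+1-j}p_j=\rho_1 .
\end{equation}

\smallskip\noindent{\bf The integrable quotients.}
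In the next two statements we allow $d=0$.

\begin{lemma}\label{low}
Suppose that all weights are of type 1, and let $j\le n$. If all are
dominant, then $H^{(1)}_j(X^1)\to H^{(1)}_j(X^{12})$ is bijective. If one is
middle and the others are dominant, then $H^{(1)}_j(X^1)$ vanishes for $j<n$
and equals $(R/\m)^\iota$ for $j=n$. In all other cases $H^{(1)}_j(X^1)=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{pieces}, $F^2X^1$ is $\q_1$-injective. So we may replace $X^1$
by $X^1/F^2X^1$. This is zero if two weights are not dominant. If only
$\lambda_i$ is not dominant, it equals $\bV^1_i\otimes U_i$, and (H4) and
(K2) give the result.

If all weights are dominant, it is an extension of $X^{12}$ by
$\bigoplus_i\bB^1_i\otimes U_i$. By (K2) the homology of
$\bV_i^1\otimes U_i$ is $\Omega$ in degree $0$ and zero elsewhere. Hence
$H^{(1)}_j(\bB^1_i\otimes U_i)\cong H^{(1)}_{j+1}(X^{12})=0$ for $j\le n$.
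\end{proof}

\begin{proposition}\label{Z}
{\rm(i)} $H_{2n}(Z)=0$, and the map $Z\to X^{12}$ through either $X^a$
induces an isomorphism $H_N(Z)\cong\Omega$.

{\rm(ii)} If $d=1$, no nonzero element of $H_{2n-1}(Z)$ is annihilated by
$\m$.

{\rm(iii)} If $d\ge1$, then
\[
\sum_{j=0}^{2n}(-1)^j\dim\hH_j(Z)
=\binom{d-1}{n-1}(\rho_1+\rho_2)+\kappa+\binom d2\dim\Omega .
\]
\end{proposition}

\begin{proof}
We have $H^{(a)}_j(X^a)=0$ for $j>n+1$, and $2n>n+1$. So (H3) and Lemma
\ref{low} show that $H_{2n}(X^a)=0$ and that $H_N(X^a)\to H_N(X^{12})=\Omega$
is bijective. Since $H_{N+1}(X^{12})=0$, part (i) follows from \eqref{YZ}.

Similarly $H_{2n-1}(Z)=H^{(1)}_{2n-1}(X^1)\oplus H^{(2)}_{2n-1}(X^2)$. This
vanishes for $n\ge3$. For $n=2$ and $d=1$, each summand is the top homology
of a complex of free modules over a discrete valuation ring, and so is
torsion free over that ring. This proves (ii).

For (iii) write $c_j=\binom{d-1}j$. The variables $s_1,\dots,s_d$ act by zero
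on $X^1$. So
\[
\hH^{(1)}(X^1)=H(D^1/\m D^1)\otimes\Lambda\C^d .
\]
Using (H3) and $\sum_{b\le r}(-1)^b\binom db=(-1)^rc_r$, we obtain
\begin{equation}\label{chi1}
\chi_1:=\sum_{j=0}^{2n}(-1)^j\dim\hH_j(X^1)=\sum_{j=0}^{n+1}p_jc_{2n-j}.
\end{equation}
Lemma \ref{low} determines $p_0,\dots,p_n$, and then \eqref{euler1}
determines $p_{n+1}$.

Suppose that not all weights are dominant. Then $Z=X^1\oplus X^2$, and by
symmetry we may assume $X^2=0$, so that $\rho_2=0$. If $X^1=0$ as well, both
sides of (iii) vanish. In the middle case of Lemma \ref{low} we have
$p_n=\iota$ and $p_{n+1}=\rho_1+\iota$, which gives
$\chi_1=\rho_1c_{n-1}+\iota\binom dn$. In the remaining cases only
$p_{n+1}=\rho_1$ can be nonzero, and $\chi_1=\rho_1c_{n-1}$.

Suppose now that all weights are dominant. Then $p_j=\iota\binom dj$ for
$j\le n$, and $p_{n+1}=\rho_1+\iota c_n$. We claim that
\[
\hH_j(X^1)\oplus\hH_j(X^2)\to\hH_j(X^{12})
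\]
is onto for $j\le N$. The target is the sum of the spaces
$\Omega\otimes\Lambda^b\C^d\otimes\Lambda^{b'}\C^d$ with $b+b'=j$, together
with $H_N(X^{12})$ when $j=N$. Here $b$ refers to the $s_i$ and $b'$ to the
$s_i'$. The summand $H_N(X^{12})$ is in the image by the proof of (i).
Modulo this summand, Lemma \ref{low} and (H3) show that $X^1$ gives all terms
with $b'\le n$, and $X^2$ all terms with $b\le n$. Since $b+b'\le2n+1$, the
claim follows.

By \eqref{YZ}, the sum in (iii) is therefore
$\chi_1+\chi_2-\iota\binom{2d-1}{2n}$. Substituting
$\binom dj=c_j+c_{j-1}$ and using Vandermonde's identity, we get
\[
2\sum_{j=0}^n\binom dj c_{2n-j}
=\binom{2d-2}{2n}+c_n^2+\binom{2d-2}{2n-1}=\binom{2d-1}{2n}+c_n^2 .
\]
So the sum equals $(\rho_1+\rho_2)c_{n-1}+\iota(2c_nc_{n-1}+c_n^2)$. Finally
$2c_nc_{n-1}+c_n^2=\binom dn^2-c_{n-1}^2$.
\end{proof}

\section{Pairs of Harmonic Weights}\label{pairs}

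Write $\Phi(A)=H_{2n}(A)$ and $\overline\Phi(A)=\Phi(A)/\m\Phi(A)$. By (H2),
$\Phi$ is right exact on short exact sequences of almost injective modules.
Proposition \ref{three} and (H1) give $\hH_j(Y)=0$ for $j<2n$ and
$\hH_{2n}(Y)=\overline\Phi(Y)$. Proposition \ref{Z}(i) gives an exact
sequence
\begin{equation}\label{PhiYX}
\Omega\to\Phi(Y)\to\Phi(X)\to0 .
\end{equation}
Hence $\hH_j(X)=\hH_j(Z)$ for $j<2n$, and
\begin{equation}\label{edge}
\overline\Phi(X)\to\hH_{2n}(X)\to\hH_{2n}(Z)\to0
\end{equation}
is exact. It remains to show that the first map here is injective and to
compute $\dim\overline\Phi(X)$.

\smallskip\noindent{\bf Linear operators.}
We begin with the case of two weights.

\begin{lemma}\label{linear}
Let $d=1$. Then $\overline\Phi(X)\to H_{2n}(D/\m D)$ is injective and
$\dim\overline\Phi(X)=e_{01}$.
\end{lemma}

\begin{proof}
The ring $R/(\sigma,\sigma')$ is regular of dimension two. By the universal
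coefficient spectral sequence over this ring, the kernel is a quotient of
$\operatorname{Tor}_2(H_{2n-1}(X),\C)$. This group is the subspace of
$H_{2n-1}(X)=H_{2n-1}(Z)$ annihilated by $\m$, so it vanishes by Proposition
\ref{Z}(ii). The sum in Proposition \ref{Z}(iii) is zero for $d=1$. Thus
\begin{equation}\label{lin}
I=\gamma+\dim\overline\Phi(X).
\end{equation}

Suppose that one weight $\lambda_i$ is not harmonic, and let $\lambda_j$ be
the other. We show that $Y$ is injective, so that $\Phi(X)=0$. The submodule
$\bK_i\bt\bM_j\otimes U$ is injective by Lemma \ref{harm}. If $\lambda_i$ is
of neither type, this submodule is $Y$. Otherwise we may assume that
$\lambda_i$ is of type 1, and then it is not of type 2. The quotient of $Y$
by the submodule is now $\bV^1_i\bt\bN^1_j\otimes U$.

A generalized Verma module is simple if no root of the nilradical pairs with
$\lambda+\rho$ to give a positive integer \cite[Chapter 9]{Hu}. For
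$\bV^1_i/\m\bV^1_i$ these pairings are $k$ and numbers in $k-\N$. So this
module is simple. It is then isomorphic to its contragredient, which is
$\q_1$-injective. By Nakayama's lemma in each grade, $\bV^1_i$ is
$\q_1$-injective. Lemmas \ref{inj}(i) and \ref{pieces} show that the quotient
is injective, as required.

Suppose now that both weights are harmonic. The weight $\lambda_1^*$ is not
harmonic, so $I(\lambda_0,\lambda_1^*;U)=\gamma(\lambda_0,\lambda_1^*;U)$ by
the case just treated. In view of \eqref{lin}, it suffices to prove that this
number equals $I(\lambda_0,\lambda_1;U)$. The operator $P$ gives an exact
sequence
\[
0\to M(\lambda_1^*)\to M(\lambda_1)\to E\to0,\qquad
E\cong\cU(\g_-)/\cU(\g_-)P .
\]
So we must show that every homomorphism $\phi:M(\nu)\to E\otimes U$ vanishes.

The weight $\nu$ is not harmonic. By Lemma \ref{harm} there is a map
$\bJ/\m\bJ\to M(\nu)$, with $\bJ$ formed for $\nu$, whose cokernel is zero or
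is induced from some $\p_a$. Compose this map with $\phi$ and take graded
duals. The result is a graded $\p_+$-map $(E\otimes U)^*\to\cU(\p_+)$. The
dimension of its source up to degree $r$ is $O(r^{2n})$, whereas a nonzero
left ideal of $\cU(\p_+)$ grows like $r^{2n+1}$. So the composition is zero,
and the image of $\phi$ has Gelfand--Kirillov dimension at most $n+1$.

On the other hand, for the Poincar\'e--Birkhoff--Witt filtration,
$\operatorname{gr}(E\otimes U)$ is free over the quotient of $S(\g_-)$ by the
symbol of $P$. Hence every nonzero submodule of $E\otimes U$ has
Gelfand--Kirillov dimension $2n>n+1$. Thus $\phi=0$.
\end{proof}

\noindent{\bf Assembling the pairs.}
For $S\ne\emptyset$ let $X(S)$ be the quotient of $X$ in which $\bM_h$ is
replaced by $V_{\lambda_h}$ for all $h\notin S$. It is a module of the same
kind as $X$, with the weights $\lambda_i$, $i\in S$, and the coefficient
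module $U_S$. It has the same space $\Omega$. Let $Y(S)\subset X(S)$ be the
analogue of $Y$. Then $Y(i)=\bK_i\otimes U_i$, and \eqref{grY} gives
\begin{equation}\label{pairseq}
0\to Y_{ij}\otimes U_{ij}\to Y(ij)\to Y(i)\oplus Y(j)\to0 .
\end{equation}
By (H4) and (K1), $\Phi(X(i))=0$. If $\lambda_i$ is dominant then
$H_N(X(i))=0$ as well, since $U_i$ has no highest weight vector of weight
$(-n-1,-n-1)-\lambda_i$. So in all cases \eqref{PhiYX} gives an isomorphism
\begin{equation}\label{vertex}
\Omega\cong\Phi(Y(i)).
\end{equation}
An element of $\Phi(Y)$ thus has a \emph{value} in $\Omega$ at each index,
and an element of $\Phi(Y(ij))$ has values at $i$ and $j$. By right exactness
the values can be prescribed arbitrarily. The first map of \eqref{PhiYX}
sends $x\in\Omega$ to an element all of whose values are $x$. Consider
\[
\pi:\Phi(Y)\to\bigoplus_{i<j}\Phi(Y(ij)),
\]
and call a family in the target \emph{compatible} if its members agree in
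their values at each index.

\begin{lemma}\label{glue}
The image of $\pi$ is the module of compatible families, and
$\ker\pi\subset\m\Phi(Y)$.
\end{lemma}

\begin{proof}
By Proposition \ref{three}, $\Phi(Y)=\Phi(Y/F^3Y)$. So there is an exact
sequence
\[
\bigoplus_{i<j}\Phi(Y_{ij}\otimes U_{ij})\to\Phi(Y)\to\bigoplus_i\Phi(Y(i))
\to0 .
\]
Comparison with \eqref{pairseq} gives the first claim. It also shows that
$\ker\pi$ is generated by the images in $\Phi(Y)$ of the connecting maps
$H_N(Y(i))\to\Phi(Y_{ij}\otimes U_{ij})$, for $i\ne j$.

Fix $i\ne j$, and suppress the factor $U_{ij}$. We may assume that
$\lambda_j$ is dominant, since otherwise $Y(i)=0$. The sequence
\[
0\to\bK_i\bt\bL_j\to\bK_i\bt\bM_j\to Y(i)\to0
\]
maps to \eqref{pairseq}. So it suffices to consider an element $y$ in the
kernel of $\Phi(\bK_i\bt\bL_j)\to\Phi(\bK_i\bt\bM_j)$. We may assume that
$\lambda_i$ is harmonic, since otherwise these groups vanish. Put
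$\Psi(A)=H_N(\bJ'_i\bt A)$. By Lemma \ref{harm} and (H2),
\begin{equation}\label{coker}
\Phi(\bK_i\bt A)=\operatorname{coker}\bigl(H_N(\bJ_i\bt A)\to
\Psi(A)/t_i\Psi(A)\bigr).
\end{equation}

For finite dimensional $U'$, Poincar\'e duality and Shapiro's lemma for the
coinduced module give, as in (H4),
\[
H_{N+b}(\bJ_i\otimes U')\cong
\bigl(H^{N-b}(\g_-,U')\otimes\C_{\lambda_i}\bigr)^{\fl},
\]
and similarly for $\bJ_i'$. Hence $H_{N+1}(\bJ_i'\otimes U')=0$ by (K1). Also
$H_N(\bJ_i\otimes U')=0$, because $(-n-1,-n-1)-\lambda_i$ is not dominant
when $\lambda_i$ is harmonic. Take $U'=V_{\lambda_j}\otimes U_{ij}$. It
follows that $\Psi(\bL_j)\to\Psi(\bM_j)$ is injective and that
$H_N(\bJ_i\bt\bL_j)\to H_N(\bJ_i\bt\bM_j)$ is onto.

By this surjectivity and \eqref{coker}, $y$ has a representative in
$\Psi(\bL_j)$ whose image in $\Psi(\bM_j)$ has the form $t_ix$. By (H1),
$t_ix=-t_jx$. Let $\mu:\bM_j\to\bL_j$ be multiplication by $t_j$. By the
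injectivity just proved, the representative equals $-\mu(x)$.

Now use right exactness to lift the class of $x$ to $\Phi(A)$, where
$A\subset Y$ is obtained from $X$ by replacing $\bM_i$ with $\bK_i$. Let
$\tilde x$ be the image of this lift in $\Phi(Y)$. The map
$t_j:A\to Y/F^3Y$ factors as
\[
A\to\bK_i\bt\bM_j\xrightarrow{\ \mu\ }\bK_i\bt\bL_j\to Y/F^3Y .
\]
So the image of $y$ in $\Phi(Y)$ is $-t_j\tilde x\in\m\Phi(Y)$.
\end{proof}

\begin{proposition}\label{Phi}
The map $\overline\Phi(X)\to\hH_{2n}(X)$ is injective, and
\[
\dim\overline\Phi(X)=\sum_{i<j}e_{ij}-\binom d2\dim\Omega .
\]
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{mim}
\m\operatorname{im}\pi=\bigoplus_{i<j}\m\Phi(Y(ij)).
\end{equation}
The module $\Phi(Y(ij))$ is spanned by elements with at most one nonzero
value. Let $g$ be such an element, say with value zero at $j$. Extend it to a
compatible family which vanishes on all pairs not containing $i$. The
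variables $s_j,s_j'$ annihilate $Y(ih)$ for $h\neq j$. So $s_jg$ and
$s_j'g$, placed in the summand $ij$, belong to $\m\operatorname{im}\pi$. By
(H1) they generate $\m g$. This proves \eqref{mim}.

By \eqref{mim} and Lemma \ref{glue}, $\overline\Phi(Y)$ is the space of
compatible families in $\bigoplus\overline\Phi(Y(ij))$. By \eqref{PhiYX} and
\eqref{vertex}, $\Omega$ embeds in $\overline\Phi(Y)$ and in each
$\overline\Phi(Y(ij))$, with quotients $\overline\Phi(X)$ and
$\overline\Phi(X(ij))$. Each index lies in $d$ pairs, so compatibility
imposes $(d+1)(d-1)\dim\Omega$ independent conditions. With Lemma
\ref{linear} this gives
\[
\dim\overline\Phi(X)=\sum_{i<j}(e_{ij}+\dim\Omega)-d^2\dim\Omega
=\sum_{i<j}e_{ij}-\binom d2\dim\Omega .
\]

If each member of a compatible family comes from $\Omega$, then all members
come from the same element of $\Omega$. Hence
$\overline\Phi(X)\to\bigoplus\overline\Phi(X(ij))$ is injective.

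Let $D_{ij}$ be the complex (H4) of $X(ij)$. There is a morphism
$C(X)\to D_{ij}/\m D_{ij}$ in the derived category of $R$-modules. As $\m$
annihilates the target, its homology embeds in that of its product with the
Koszul complex. So an element of $\overline\Phi(X)$ which vanishes in
$\hH_{2n}(X)$ vanishes in every $H_{2n}(D_{ij}/\m D_{ij})$. By Lemma
\ref{linear} it vanishes in every $\overline\Phi(X(ij))$, and hence it is
zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{euler}, \eqref{edge} and Proposition \ref{Phi},
\[
I=\gamma+\sum_{j=0}^{2n}(-1)^j\dim\hH_j(Z)+\dim\overline\Phi(X).
\]
Insert the values from Propositions \ref{Z}(iii) and \ref{Phi}.
\end{proof}

\section{Further Observations and Remarks}\label{further}

In this section $U=\C$.

\smallskip\noindent{\bf Continuation in the weights.}
Let $\lambda_1,\dots,\lambda_d$ vary with $\nu-\sum_{i\ge1}\lambda_i$ fixed.
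We say that an operator \emph{extends} if it is the value of a family of
invariant operators whose coefficients are rational in the weights and
regular at the given ones.

\begin{corollary}\label{extend}
All operators \eqref{ops} at given weights extend if and only if the formula
of Theorem \ref{main} gives $I=\gamma$. If $d\ge3$ and
$\lambda_1=\dots=\lambda_d=\lambda$ is not dominant, then
\[
I=\gamma+\binom{d-1}{n-1}(\rho_1+\rho_2).
\]
If moreover $d<n$, or $\lambda$ is of neither type, then every polynomial
invariant of degree $d$ of $\ce(\lambda)$ extends.
\end{corollary}

\begin{proof}
The families are the elements of the kernel of $D_N\to D_{N-1}$. For generic
weights the theorem gives $I=\gamma$. So $I=\gamma$ at the given weights
precisely when this map has the same rank modulo $\m$ as it has generically.
That is the condition for its kernel to map onto the kernel modulo $\m$.

If three of the weights are not dominant, then every $U_{ij}$ is zero and
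$\kappa=0$. This gives the formula. The last claim follows by polarising,
extending, and restricting to equal weights and equal arguments.
\end{proof}

\noindent{\bf Jacobians.}
Take $\lambda_1=\dots=\lambda_d=(0,0)$ and $\nu=(-n-1,1)$. Then
$\lambda_0=(0,-n-2)$, $\gamma=\binom{d-1}n$ and $\rho_1=1$, and the other
terms vanish. So $I=\binom dn$. The operators
\[
\partial_bf_{i_1}\wedge\dots\wedge\partial_bf_{i_n}
\prod_{h\notin\{i_1,\dots,i_n\}}f_h,\qquad i_1<\dots<i_n,
\]
are invariant and independent, and hence they form a basis.

\smallskip\noindent{\bf Bilinear operators on functions.}
Take $d=2$, $\lambda_1=\lambda_2=(0,0)$ and $\nu=(-r,-r)$ with $r\in\N_0$.
Here $\gamma=r+1$ and the Jacobian term vanishes. Put $j=r-n-1$, so that
$\lambda_0=(j,j)$. For $j\ge0$ the $\fl'$-invariants of $V_{\lambda_0}$ form
the module $S^j\C^2\otimes S^j\C^{2*}$ over the copy of $\mathfrak{gl}(2)$
with indices $0$ and $n+1$. This gives $e_{12}=\min(j+1,n+1)$. The terms
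$e_{01}$, $e_{02}$ and $-\kappa$ equal $1$ for $j=0$ and vanish otherwise.
Therefore
\[
I=\begin{cases}
r+1,& r\le n,\\
n+4,& r=n+1,\\
r+1+\min(r-n,\,n+1),& r\ge n+2 .
\end{cases}
\]
In particular, for every $r>n$ there are operators which do not extend.

\smallskip\noindent{\bf Scope of the result.}
Only the complex pair $(\g,\p)$ enters the proof. So the theorem also holds
on hyperquadrics of any Levi signature, and on the manifold of incident
points and hyperplanes in a real projective space.

The theorem counts the operators on these flat models. It does not give an
explicit basis in general, and for equal weights we have not determined how
many of the operators are symmetric in their arguments. The case $n=1$ is not
covered, since the inequality $2n>n+1$ is used in Proposition \ref{Z} and
Lemma \ref{linear}, and Lemma \ref{inj}(ii) also uses $n\ge2$.

\appendix

\section{Harmonic extension}\label{A}

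Here we prove Lemma \ref{harm}. We identify $\bK$ with a module of harmonic
functions and then apply the recursion of \cite{GJMS,GG} over the ring $R$.

Let $\g$ act on functions of $x_0,\dots,x_{n+1},y_0,\dots,y_{n+1}$ by
$E_{ab}=x_a\partial_{x_b}-y_b\partial_{y_a}$. This action commutes with
$Q=\sum x_ay_a$ and $\Delta=\sum\partial_{x_a}\partial_{y_a}$. Let
$\mathcal X$ and $\mathcal Y$ be the free $R$-modules with bases
\[
x_0^{w+s-|\alpha|}x_1^{\alpha_1}\cdots x_{n+1}^{\alpha_{n+1}}
\qquad\text{and}\qquad
y_0^{\beta_0}\cdots y_n^{\beta_n}y_{n+1}^{w'+s'-|\beta|},
\]
and put $\mathcal P(w,w')=\mathcal X\otimes_R\mathcal Y$. After division by
$x_0^{w+s}y_{n+1}^{w'+s'}$, its elements are the polynomials in
$Q/x_0y_{n+1}$ and $2n+1$ further coordinates. The group $\exp\p_+$ acts
simply transitively on the locus $Q=0$ in this chart, and
\[
\mathcal P(w,w')/Q\mathcal P(w-1,w'-1)=\bJ .
\]

\smallskip\noindent{\bf The recursion.}
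For $f\in\mathcal P(w-j,w'-j)$ we have
\[
\Delta(Q^jf)=Q^j\Delta f+j(k+t-j)Q^{j-1}f .
\]
In each grade only finitely many powers of $Q$ occur. If $k\notin\N$, all the
coefficients $j(k+t-j)$ with $j\ge1$ are units. Then every element of $\bJ$
has a unique harmonic extension.

If $k\in\N$, an element of $\bJ$ has an extension $\tilde f$, unique modulo
$Q^k$, with $\Delta\tilde f=Q^{k-1}h$. The class of $h$ modulo $Q$ and $t$ is
well defined. This gives a $\g$-map $P:\bJ\to\bJ'/t\bJ'$. A harmonic
extension exists if and only if this class vanishes, and it is then unique.

Modulo $\m$, the map $P$ is a nonzero multiple of the invariant power of the
sub-Laplacian on $\exp\p_+$, see \cite{GG}. Its graded dual is therefore
right multiplication by an element of $\cU(\p_+)$ whose symbol is a nonzero
multiple of
\[
(\xi\cdot\eta)^k,\qquad \xi_j=E_{0j},\quad\eta_j=E_{j,n+1}.
\]
This dual map is injective. So $P$ is onto, by Nakayama's lemma in each grade.
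It remains to prove that
\begin{equation}\label{KH}
\bK\cong\mathcal P(w,w')\cap\ker\Delta .
\end{equation}

\smallskip\noindent{\bf Identification of the kernel.}
Let $\mathcal A$ be the module generated over $\g$ and $R$ by
$s^{-1}x_0^{w+s}$ if $w\in\N_0$, and by $x_0^{w+s}$ otherwise. Applying
$E_{10}^{\alpha_1}\cdots E_{n+1,0}^{\alpha_{n+1}}$ to $x_0^{w+s}$ gives the
corresponding basis monomial multiplied by
\[
(w+s)(w+s-1)\cdots(w+s-|\alpha|+1).
\]
So $\mathcal A$ is a deformed Verma module for $\p_2$ which contains
$\mathcal X$. The quotient $\mathcal A/\mathcal X$ is
$S^w\C^{n+2}\otimes R/(s)$ if $w\in\N_0$, and is zero otherwise. Define
$\mathcal B\supset\mathcal Y$ in the same way. It is induced from a character
of $\p_1$.

Sending generator to generator defines a map
$\bM\to\mathcal A\otimes_R\mathcal B$. Modulo $\m$ it is dual to the
restriction of jets from the product of a projective space and its dual to the
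incidence hypersurface, so it is injective modulo $\m$. Hence it is a split
injection of $R$-modules in each grade. Its image is harmonic. Over the
fraction field of $R$, the recursion identifies $\ker\Delta$ with $\bJ$, which
has the same ranks as $\bM$. It follows that
\[
\bM=(\mathcal A\otimes\mathcal B)\cap\ker\Delta .
\]

If $w\in\N_0$, the module $(\mathcal A/\mathcal X)\otimes\mathcal B$ is
induced from $\p_1$, by the tensor identity. The image of $\bM$ in it is the
submodule induced from $F^1_\lambda\otimes R/(s)$, which is $\bV^1$. Thus
$\bN^1=\bM\cap(\mathcal X\otimes\mathcal B)$, and this is also true when
$w\notin\N_0$. Similarly $\bN^2=\bM\cap(\mathcal A\otimes\mathcal Y)$. The
monomial bases show that
\[
(\mathcal X\otimes\mathcal B)\cap(\mathcal A\otimes\mathcal Y)
=\mathcal X\otimes\mathcal Y .
\]
This proves \eqref{KH} and the lemma.

\section{Two criteria for injectivity}\label{B}

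Here we prove Lemma \ref{inj}.

\smallskip\noindent{\bf Complementary subalgebras.}
For each pair in part (i) there is an element $h\in\fz$ with positive integer
eigenvalues on $\fa$ and negative integer eigenvalues on $\fb$. Filter the
cochain complex
\[
(\Lambda\fa^*\otimes A)\otimes(\Lambda\fb^*\otimes A')
\]
of $\fa\oplus\fb$ by the $h$-degree of the first bracket. The filtration is
finite in each grade.

The differentials of the two brackets preserve this degree. The other terms
of the differential come from the action of $\fa$ on $A'$, the action of
$\fb$ on $A$, and the commutators $[\fa,\fb]$. Each of them lowers the degree.
So the associated graded complex is the tensor product of the cochain
complexes of $(\fa,A)$ and $(\fb,A')$. By the K\"unneth formula it has no
cohomology in positive degrees. The same is then true of the original complex
and of its localisation.

\smallskip\noindent{\bf Complete intersections.}
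For part (ii) we may assume that all the weights are harmonic, since
otherwise one factor is injective. By Lemma \ref{harm}, $\bK$ contains the
injective module $t\bJ$, with quotient
\[
\overline\bK=\ker(P:\bJ/t\bJ\to\bJ'/t\bJ').
\]
So it suffices to treat a product of $r$ modules $\overline\bK$, for
$r=1,2,3$. Let $\fa$ be the subalgebra in question. In each grade the product
is finite and free over $R/(t_1,\dots,t_r)$. By Nakayama's lemma we may reduce
modulo $\m$.

The graded dual of the product is then a tensor product of modules
$\cU(\p_+)/\cU(\p_+)P$, and we must show that it is free over $\cU(\fa)$. For
the Poincar\'e--Birkhoff--Witt filtration its associated graded module is
\[
S(\p_+)^{\otimes r}\big/\bigl((\xi^1\cdot\eta^1)^{k_1},\dots,
(\xi^r\cdot\eta^r)^{k_r}\bigr).
\]
It suffices to show that this is free over $S(\fa)$, where an element of
$\fa$ acts by the sum of its $r$ copies. The ring is a graded complete
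intersection. So it is free provided that the $r$ quadrics
$\xi^i\cdot\eta^i$ still cut out a set of codimension $r$ in the linear space
on which these sums vanish.

For $r=1$ and $\fa=\fc$ this is clear. For $r=2$ and $\fa=\q_2$ the equations
become $\xi^1\cdot\eta^1=\xi^1\cdot\eta^2=0$, and they have codimension two
because $n\ge2$. The case of $\q_1$ is symmetric. For $r=3$ and $\fa=\p_+$
they say that $(\xi^1,\eta^1)$ and $(\xi^2,\eta^2)$ span an isotropic subspace
of $\C^{2n}$. Since $2n\ge4$, such pairs form a set of dimension
$(2n-1)+(2n-2)=4n-3$, which is the required codimension.

\begin{thebibliography}{99}

\bibitem{BEG} T.N. Bailey, M.G. Eastwood and C.R. Graham, \emph{Invariant
theory for conformal and CR geometry}, Ann. of Math. \textbf{139} (1994),
491--552.

\bibitem{BW} A. Borel and N. Wallach, \emph{Continuous Cohomology, Discrete
Subgroups, and Representations of Reductive Groups}, 2nd ed., Amer. Math.
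Soc., 2000.

\bibitem{Cl} J.-L. Clerc, \emph{Singular conformally invariant trilinear
forms, II. The higher multiplicity case}, Transform. Groups \textbf{22}
(2017).

\bibitem{CV} D.C. Cohen and A.N. Varchenko, \emph{Resonant local systems on
complements of discriminantal arrangements and $\mathfrak{sl}_2$
representations}, Geom. Dedicata \textbf{101} (2003).

\bibitem{EG1} M.G. Eastwood and C.R. Graham, \emph{Invariants of CR
densities}, Proc. Sympos. Pure Math. \textbf{52}, Part 2, Amer. Math. Soc.,
1991, 117--133.

\bibitem{EG2} M.G. Eastwood and C.R. Graham, \emph{Invariants of conformal
densities}, Duke Math. J. \textbf{63} (1991), 633--671.

\bibitem{F} C. Fefferman, \emph{Parabolic invariant theory in complex
analysis}, Adv. Math. \textbf{31} (1979), 131--262.

\bibitem{FF} B.L. Feigin and D.B. Fuchs, \emph{Invariant skew-symmetric
differential operators on the line and Verma modules over the Virasoro
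algebra}, Funct. Anal. Appl. \textbf{16} (1982), 114--126.

\bibitem{Go} A.R. Gover, \emph{Invariants on projective space}, J. Amer. Math.
Soc. \textbf{7} (1994), 145--158.

\bibitem{GG} A.R. Gover and C.R. Graham, \emph{CR invariant powers of the
sub-Laplacian}, J. Reine Angew. Math. \textbf{583} (2005), 1--27.

\bibitem{GJMS} C.R. Graham, R. Jenne, L.J. Mason and G.A.J. Sparling,
\emph{Conformally invariant powers of the Laplacian, I: Existence}, J. London
Math. Soc. \textbf{46} (1992), 557--565.

\bibitem{Hu} J.E. Humphreys, \emph{Representations of Semisimple Lie Algebras
in the BGG Category $\mathcal O$}, Amer. Math. Soc., 2008.

\bibitem{J} J.C. Jantzen, \emph{Moduln mit einem h\"ochsten Gewicht}, Lecture
Notes in Math. \textbf{750}, Springer, 1979.

\bibitem{Ko} B. Kostant, \emph{Lie algebra cohomology and the generalized
Borel--Weil theorem}, Ann. of Math. \textbf{74} (1961), 329--387.

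\bibitem{Kr} J. Kroeske, \emph{Invariant Bilinear Differential Pairings on
Parabolic Geometries}, PhD thesis, University of Adelaide, arXiv:0904.3311.

\bibitem{OR} V. Ovsienko and P. Redou, \emph{Generalized
transvectants--Rankin--Cohen brackets}, Lett. Math. Phys. \textbf{63} (2003),
19--28.

\end{thebibliography}
\end{document}
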